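\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\gby}[1]{\left\langle#1\right\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\done}{\hfill$\Box$\medskip}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\allowdisplaybreaks

\begin{document}
\title{A converse theorem for Jacobi trace functions of vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
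\maketitle

\begin{abstract}
\noindent
Krauel and Mason proved that certain trace functions of a strongly regular vertex operator algebra are vector-valued weak Jacobi forms. We determine which forms occur, without assuming rationality. Above an explicit weight, the only constraints are the transformation laws and the support of the Fourier expansion. The quasi-Jacobi forms attached to general states are also described. For the affine vertex operator algebras of $\mathfrak{sl}_n$, at all positive integral levels, the converse holds in every weight. Examples show that in general some bound on the weight is needed.
\end{abstract}

\section{Introduction}

Throughout, $V$ is a vertex operator algebra (VOA) with vacuum $\vac$ and central charge $\cc$. We write $v(n)$ for the modes of a state $v$ and $o(v)$ for its zero mode. The symbols $v[n]$, $L[n]$ and $V_{[k]}$ refer to Zhu's isomorphic VOA structure $Y[v,x]=Y(e^{xL(0)}v,e^x-1)$.

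We assume that $V$ is \emph{strongly finite}: it is simple, $C_2$-cofinite and of CFT-type, and $L(1)V_1=0$. If $V$ is also rational, it is \emph{strongly regular}. A \emph{module} $M$ means a grading-restricted generalized module, and $M_n$ is a generalized eigenspace of $L(0)$.

A \emph{trace datum} $(M,\phi)$ consists of a module $M$ and a symmetric linear function $\phi$ on a finite-dimensional algebra $A$, where $A$ acts on $M$ by $V$-endomorphisms and $M$ is projective over $A$. An endomorphism $f$ of a finite-dimensional projective $A$-module with dual basis $\{x_i,\psi_i\}$ has pseudo-trace $\tr^\phi f=\sum_i\phi(\psi_i(fx_i))$. Ordinary traces are the case $A=\C$. We use the following known facts.
\begin{enumerate}
\item[(F1)] There are finitely many irreducible weak $V$-modules, and the modules are the weak modules of finite length. They have a projective generator $G$ (\cite{ABD,Huang}).
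\item[(F2)] For any VOA, the submodule $V\cdot y$ generated by a vector $y$ is spanned by the $v(n)y$. If $V$ is simple and $v,y\neq0$, then $Y(v,x)y\neq0$ (\cite[Section 4.5]{LL}).
\item[(F3)] The functions $Z(v,\tau)=\tr^\phi_Mo(v)q^{L(0)-\cc/24}$, $q=e^{2\pi i\tau}$, converge absolutely on the upper half-plane $\HH$. Their span is finite-dimensional, and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ acts on it by
\[
(Z|\gamma)(v,\tau)=(c\tau+d)^{-k}Z(v,\gamma\tau)\qquad(v\in V_{[k]}).
\]
Every element of the span comes from a trace datum $(G,\phi)$ with $A=\End_V(G)$ (\cite{Miy,AN,GZ}; for rational $V$ this is \cite{Zhu}).
\end{enumerate}

A subspace $H\subseteq V_1$ of dimension $m\geq0$ satisfies \emph{Condition H} if it has a basis of commuting elements $h_1,\dots,h_m$ whose zero modes are semisimple on $V$ with integer eigenvalues. Fix such an $H$ and put $h(1)h'=\gby{h,h'}\vac$. This form is nondegenerate on $H$ (Lemma \ref{Lattice}). For $\beta\in H$, let $M(\beta)$ be the subspace of $M$ on which each $h(0)$, $h\in H$, acts as $\gby{h,\beta}$. Set
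\[
\Omega_M(\beta)=\{y\in M(\beta)\mid h(n)y=0\text{ for }h\in H,\ n>0\},\qquad\Omega=\Omega_V(0).
\]
Thus $\Omega$ is the commutant of the Heisenberg VOA $M_H$. The \emph{Jacobi trace functions} are
\[
J_{M,\phi}(v;\tau,z)=\tr^\phi_Mo(v)e^{2\pi iz(0)}q^{L(0)-\cc/24}\qquad(v\in V,\ z\in H).
\]
Let $\mathcal C$ be the span of the $J_{M,\phi}$. For $v\in V$, let $J(v)$ be the linear map $S\mapsto S(v;\tau,z)$ on $\mathcal C$.

We will see that $S\in\mathcal C$ is determined by its values at $z=0$, so (F3) defines $S|\gamma\in\mathcal C$. Let $L$ be the lattice of all $\lambda\in H$ such that $\lambda(0)$ has integer eigenvalues on $V$. It acts on modules by spectral flow $M\mapsto M^\lambda$, and thereby on $\mathcal C$ by $S\mapsto S^\lambda$ (Section \ref{SecAlpha}).

A \emph{Jacobi form of weight $k$ for $(V,H)$} is a linear map $S\mapsto F_S$ from $\mathcal C$ to the holomorphic functions on $\HH\times H$ with three properties. The first two are that, for $\gamma\in\SL$ and $\lambda\in L$,
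\begin{align}
F_S\Big(\gamma\tau,\frac z{c\tau+d}\Big)&=(c\tau+d)^k\exp\Big(\frac{\pi ic\gby{z,z}}{c\tau+d}\Big)F_{S|\gamma}(\tau,z),\label{J1}\\
F_S(\tau,z+\lambda\tau)&=\exp\big(-\pi i(\gby{\lambda,\lambda}\tau+2\gby{\lambda,z})\big)F_{S^\lambda}(\tau,z).\label{J2}
\end{align}
The third is that, whenever $S=J_{M,\phi}$, there is an absolutely convergent expansion
\begin{equation}\label{J3}
F_S(\tau,z)=\sum_{M(\beta)_n\neq0}a_{n,\beta}(\tau)\,q^{n-\cc/24}\zeta^\beta,\qquad\zeta^\beta=e^{2\pi i\gby{\beta,z}},
\end{equation}
with polynomials $a_{n,\beta}$ of bounded degree. We call $F$ \emph{strict} if $\prod_{j\geq1}(1-q^j)^mF_S$ involves only pairs $(n,\beta)$ with $\Omega_M(\beta)_n\neq0$. Write $\cJ_k$ for the space of Jacobi forms of weight $k$, and $\cJ^\circ_k$ for the strict ones.

For strongly regular $V$, a Jacobi form is just a vector of functions indexed by the irreducible modules. In that case Theorem 1.1 of Krauel and Mason \cite{KM} says that $J(v)$, $v\in\Omega_{[k]}$, satisfies (\ref{J1}), and satisfies (\ref{J2}) on a sublattice of $L$. Our first theorem supplies the converse.

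\begin{theorem}\label{Alpha}
Let $V$ be strongly finite and let $H$ satisfy Condition H. The Jacobi trace functions converge on $\HH\times H$, and $J(\Omega_{[k]})\subseteq\cJ^\circ_k$ for all $k$. There are integers $w,K\geq0$, given by (\ref{wK}) below, such that
\[
J(\Omega_{[k]})=\cJ^\circ_k\qquad\text{for all }k>w+K-8,
\]
and for all $k$ if $K=0$. The space $\bigoplus_k\cJ^\circ_k/J(\Omega_{[k]})$ is finite-dimensional.
\end{theorem}

For strongly regular $V$ the bound is computed as follows. Let $X^1,\dots,X^s$ be the inequivalent irreducible $\Omega$-modules of the form $\Omega_M(\beta)$, with conformal weights $\lambda_1,\dots,\lambda_s$. Choose $v_j\in\Omega_{[k_j]}$, $1\leq j\leq s$, so that the traces of the $o(v_j)$ on the top levels of the $X^i$ form an invertible matrix. Then
\begin{equation}\label{Explicit}
w=\max_jk_j,\qquad K=\sum_jk_j-12\sum_i\lambda_i+\frac{s(\cc-m)}2 .
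\end{equation}
For example, if $V$ is holomorphic and $m=0$, the range is $k>\cc/2-8$.

States outside $\Omega$ produce quasi-Jacobi forms \cite[Theorem 1.2]{KM}, and we can say which ones. Let $E_k$ be the Eisenstein series, normalized as in Section \ref{SecForms}. Put $\M=\C[E_4,E_6]$, and let $N=\bigoplus_kN_k$ be the graded $\M$-module generated by $J(\Omega)$. Let $D_h$ be the derivative in $z$ with $D_h\zeta^\beta=\gby{h,\beta}\zeta^\beta$. Define operators $\mathcal D_p$, linear in $p\in\Sym H$, by
\[
\sum_{j\geq0}\frac1{j!}\mathcal D_{h^j}=\exp\Big(D_h+\tfrac12\gby{h,h}E_2\Big).
\]

\begin{theorem}\label{Beta}
Suppose in addition that $m\geq1$. For every $k$, the map $p\otimes F\mapsto\mathcal D_pF$ is an isomorphism
\[
\bigoplus_{j\geq0}\Sym^jH\otimes N_{k-j}\longrightarrow J(V_{[k]}).
\]
Moreover $N_k\subseteq\cJ_k$, with equality in the range of Theorem \ref{Alpha}. In that range every Jacobi form, strict or not, is the trace function of a state in $V_{[k]}$.
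\end{theorem}

One would like to remove the restriction on the weight. This can be done for the affine VOAs of type $A$, but not in general.

\begin{theorem}\label{Gamma}
\begin{enumerate}
\item Let $V$ be the simple affine VOA of $\mathfrak{sl}_n$, $n\geq2$, at a positive integral level $l$, and let $H$ be a Cartan subalgebra. Then $J(\Omega_{[k]})=\cJ_k^\circ$ and $N_k=\cJ_k$ for every $k\in\Z$.
\item Let $V$ be the tensor product of $n+1\geq2$ copies of the $E_8$ lattice VOA, and let $H$ be a Cartan subalgebra of the last factor. Then $w+K-8=4n-8$, and there is a strict Jacobi form of weight $2n-6$ which is not a trace function.
\end{enumerate}
\end{theorem}

The case $n=1$ of part 2 shows that the inequality in Theorem \ref{Alpha} cannot be relaxed to $k\geq w+K-8$. For large $n$ the bound has the right order of growth. We do not know the best constant, nor whether part 1 holds for the other simple Lie algebras.

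Work since \cite{KM} has mostly concerned the direct statement. Transformation laws for general states appear in \cite{Krauel,AE}, and reduction formulas for $n$-point functions in \cite{BKT}. Arakawa, van Ekeren and Li \cite{AEL} treat a class of quasi-lisse VOAs. They show that the trace functions span the space of conformal blocks, which is a statement about varying the module. Here it is the state that varies, and the new content of our theorems is the existence of states with a prescribed trace function.

The earlier results of this kind that we know concern particular VOAs, with no elliptic variable. Dong and Mason \cite{DM} found all $1$-point functions of the Moonshine module, and Hurley \cite{Hurley} treated holomorphic VOAs with $\cc\leq24$ and $V_1\neq0$. Free bosons and lattice theories are studied in \cite{DMN}, and intertwining operators for minimal models in \cite{KMarks}. The first step of Lemma \ref{Eisenstein} below is the induction of \cite[Proposition 2]{DM}. Our use of determinants follows Marks and Mason \cite{MM}, and Lemma \ref{Lattice} adapts arguments of \cite{DM2,Mason}. Shan, Yan and Zhu \cite{SYZ} study coinvariants as an $\M$-module and identify its fibre at $E_4=E_6=0$ with the cocenter of the $C_2$-algebra. We work in that fibre to prove Theorem \ref{Gamma}.

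Section \ref{SecForms} proves an effective generation result for vector-valued modular forms. Section \ref{SecRec} uses Zhu's recursion to compare the linear span of the trace functions with their $\M$-span. The three theorems are proved in Sections \ref{SecAlpha}, \ref{SecBeta} and \ref{SecGamma}.

\section{Automorphic forms}\label{SecForms}

\subsection{Eisenstein series and theta functions}

Put $E_k=-B_k/k!+\frac2{(k-1)!}\sum_{n\geq1}\sigma_{k-1}(n)q^n$ for even $k\geq2$, and $E_k=0$ for odd $k$. Let $\m=(E_4,E_6)\subset\M$ and $D=q\,d/dq$. The Serre derivative in weight $k$ is $\partial=D+kE_2$, and it annihilates the Dedekind function $\eta$. We have
\begin{equation}\label{E2}
E_2(\gamma\tau)=(c\tau+d)^2E_2(\tau)-\frac{c(c\tau+d)}{2\pi i}.
\end{equation}
The differential equation of the Weierstrass function gives, for $n\geq4$,
\begin{equation}\label{Weier}
(4n^2-1)(n-3)E_{2n}=3\sum_{i=2}^{n-2}(2i-1)(2n-2i-1)E_{2i}E_{2n-2i}.
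\end{equation}

Let $\Lambda$ be a positive-definite even lattice of rank $m$ spanning $H$. For $\beta\in\Lambda^*/\Lambda$ put $\vartheta_\beta=\eta^{-m}\sum_{\alpha\in\beta+\Lambda}q^{\gby{\alpha,\alpha}/2}\zeta^\alpha$. For each $\tau$ these are linearly independent functions of $z$. There are constant invertible matrices $\Theta(\gamma)$ such that
\begin{equation}\label{Theta}
\vartheta_\beta\Big(\gamma\tau,\frac z{c\tau+d}\Big)=\exp\Big(\frac{\pi ic\gby{z,z}}{c\tau+d}\Big)\sum_{\beta'}\Theta_{\beta\beta'}(\gamma)\vartheta_{\beta'}(\tau,z).
\end{equation}

\subsection{Modules of vector-valued modular forms}\label{SubVV}

Let $\rho$ be a representation of $\SL$ on a space $W$ of finite dimension $s$. Put $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and write the unipotent part of $\rho(T)$ as $e^{2\pi i\mathsf n}$ with $\mathsf n$ nilpotent. A \emph{form} of weight $k\in\Z$ is a holomorphic map $F\colon\HH\to W$ with $F(\gamma\tau)=(c\tau+d)^k\rho(\gamma)F(\tau)$. It has a unique expansion
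\[
F=e^{2\pi i\tau\mathsf n}\widehat F,\qquad\widehat F=\sum_\nu F_\nu q^\nu,
\]
where $F_\nu$ lies in the generalized $e^{2\pi i\nu}$-eigenspace of $\rho(T)$.

In this subsection $N$ is any graded $\M$-module of forms with $\partial N\subseteq N$. We assume that the real parts of the exponents occurring in $N$ are bounded below, and that the coefficients span $W$. Put $W_\nu=\{F_\nu\mid F\in N\}$. Let $\cH\supseteq N$ be the graded space of all forms with $F_\nu\in W_\nu$ for every $\nu$.

\begin{lemma}\label{Cusp}
The $\C[[q]]$-span $\mathcal L$ of the $\widehat F$, $F\in N$, equals $\prod_\nu W_\nu q^\nu$ and is free of rank $s$. Each $W_\nu$ is $\mathsf n$-stable, and $W_\nu\subseteq W_{\nu+1}$.
\end{lemma}

\paragraph{Proof}
The $q$-expansions of elements of $\M$ are dense in $\C[[q]]$, because $\eta^{24}\in\M$. Hence $W_\nu\subseteq W_{\nu+1}$ and $\mathcal L\subseteq\prod W_\nu q^\nu$. The product is free of rank $s$, and its submodule $\mathcal L$ is $q$-adically closed. Since $\partial N\subseteq N$, the operator $D+\mathsf n$ preserves $\mathcal L$. Polynomials in this operator isolate a single term $F_\nu q^\nu$ of $\widehat F$ up to terms of arbitrarily high order. So $W_\nu q^\nu\subseteq\mathcal L$, and the assertions follow. \done

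Thus $\cH$ is a $\partial$-stable $\M$-module. By Nakayama's lemma there are $G_1,\dots,G_s\in N$, of weights $k_1,\dots,k_s$, such that the $\widehat G_i$ are a basis of $\mathcal L$. Their determinant is $q^\ell$ times a unit of $\C[[q]]$. Put
\begin{equation}\label{wK}
w=\max_ik_i,\qquad K=\sum_ik_i-12\ell.
\end{equation}
The abelianization of $\SL$ is generated by $T$ and has order $12$. Hence $12\ell\in\Z$, and $\det\rho$ is the character of $\eta^{24\ell}$. It follows that $\eta^{-24\ell}\det(F^1,\dots,F^s)\in\M$ for all homogeneous $F^i\in\cH$. For the $G_i$, this is a modular form of weight $K$ with nonzero constant term.

\begin{proposition}\label{Generation}
The module $\cH$ is free of rank $s$, and $N_k=\cH_k$ for $k>w+K-8$. If $K=0$ then $N=\cH$.
\end{proposition}

\paragraph{Proof}
For a graded free submodule $X\subseteq\cH$ of rank $s$, let $d_X\in\M$ be $\eta^{-24\ell}$ times the determinant of a homogeneous basis. Cramer's rule gives $d_X\cH\subseteq X$. Taking $X_0=\bigoplus\M G_i$, we see that $\cH$ is finitely generated, and that $\cH=X_0=N$ if $K=0$.

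For a graded submodule $X\supseteq X_0$, let $\overline X$ consist of the $F\in\cH$ with $\m^nF\subseteq X$ for some $n$. Suppose $E_4F=E_6F'$ with $F,F'\in\overline X$. As $E_4$ and $E_6$ have no common zero and are units of $\C[[q]]$, the quotient $F'/E_4=F/E_6$ lies in $\cH$, and hence in $\overline X$. So $E_4,E_6$ is a regular sequence on $\overline X$, and $\overline X$ is free. In particular $\cH$ is free. Also $\overline{X_0}=X_0$, since $X_0$ is free.

Consider the effect of adjoining one element. Let $X\supseteq X_0$ be free with homogeneous basis $x_1,\dots,x_s$, let $y\in\cH\setminus X$ be homogeneous, and put $X'=\overline{X+\M y}$. Write $gy=\sum f_ix_i$, where $g,f_1,\dots,f_s$ are homogeneous without common factor. Then $e=\wt g\geq4$. The modules $X'$ and $X+\M y$ agree at all primes of height one, so $d_X=g\,d_{X'}$ up to a scalar. Furthermore $X+\M y$ is the quotient of a free module by one relation, of weight $\wt y+e$. Therefore
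\[
X'/(X+\M y)\cong H^1_\m(X+\M y)
\]
embeds in the local cohomology module $H^2_\m(\M)$ with weights raised by $\wt y+e$. The latter module has basis $E_4^{-a}E_6^{-b}$ with $a,b\geq1$. Thus
\begin{equation}\label{Step}
X'_k=(X+\M y)_k\qquad\text{for }k>\wt y+e-10.
\end{equation}

Starting from $X_0$, choose $y_i=\partial^{j_i}G_{a_i}\notin X_{i-1}$ with $j_i$ minimal, and put $X_i=\overline{X_{i-1}+\M y_i}$. The weight of the determinant drops by some $e_i\geq4$, so the process stops at some $X_u$.

Let $N^{(j)}$ be generated by all $\partial^{j'}G_a$ with $j'\leq j$, and put $j_0=0$. Then $X_i\subseteq\overline{N^{(j_i)}}$. If $X_i$ contains $N^{(j_i+1)}$, the Leibniz rule and $\partial\m\subseteq\m$ show that $X_i$ is $\partial$-stable, and so $i=u$. It follows that $j_i\leq i$ for all $i$, and that $X_u$ is $\partial$-stable.

Differentiating the determinant gives $\partial d_{X_u}\in\M_2d_{X_u}=0$. The constant term of $d_{X_u}$ is nonzero because $d_{X_u}$ divides $d_{X_0}$. Hence $d_{X_u}$ has weight zero. So $X_u=\cH$ and $\sum e_i=K$. Finally,
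\[
\wt y_i+e_i\leq w+2u+K-4(u-1)\leq w+K+2.
\]
For $k>w+K-8$ we may therefore apply (\ref{Step}) at every step. As all $y_i$ lie in $N$, we obtain $\cH_k\subseteq N_k$. \done

\section{Recursion formula}\label{SecRec}

Let $Z$ be a pseudo-trace function of any VOA. As formal series, $Z(a[0]b)=0$, and for $p\geq1$
\begin{equation}\label{Rec}
\begin{aligned}
Z(a[-p]b)={}&\delta_{p,1}\tr^\phi o(a)o(b)q^{L(0)-\cc/24}\\
&+(-1)^{p+1}\sum_{j\geq1}\binom{j+p-1}jE_{j+p}Z(a[j]b)
\end{aligned}
\end{equation}
(\cite{Zhu,Miy,AN}). Taking for $a$ the conformal vector gives, for homogeneous $v$,
\begin{align}
Z(L[-2]v)&=\partial Z(v)+\sum_{i\geq2}E_{2i}Z(L[2i-2]v),\label{Serre}\\
Z(L[-2j]v)&=\sum_{i\geq0}\binom{2j+2i-1}{2i+1}E_{2j+2i}Z(L[2i]v)\qquad(j\geq2).\label{Vir}
\end{align}
Formula (\ref{Rec}) remains true with $e^{2\pi iz(0)}$ inserted, provided $a\in V(0)$. For $h\in H$ and $v\in\Omega$ it yields
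\[
J(h[-1]^{j+1}v)=D_hJ(h[-1]^jv)+j\gby{h,h}E_2J(h[-1]^{j-1}v),
\]
and therefore (cf.\ \cite{DMN,KM})
\begin{equation}\label{Heis}
J(h[-1]^jv)=\mathcal D_{h^j}J(v).
\end{equation}

\begin{lemma}\label{Eisenstein}
Let $U\neq\C\vac$ be a simple VOA of CFT-type with $L(1)U_1=0$. Let $Z$ be a graded linear map from $\bigoplus U_{[k]}$ to a graded $\M$-module, satisfying (\ref{Rec}) for $p\geq2$. Then
\[
I=Z(U)+\sum_{j\geq2}\C E_{2j}Z(\vac)
\]
is an $\M$-module. If $U_1\neq0$, then $I=Z(U)$.
\end{lemma}

\paragraph{Proof}
For $v\in U_{[k]}$, the term $i=0$ of (\ref{Vir}) is $(2j-1)kE_{2j}Z(v)$. Induction on $k$, starting from $U_{[0]}=\C\vac$, gives
\begin{equation}\label{First}
E_{2j}Z(U)\subseteq I\qquad(j\geq2).
\end{equation}
It remains to show that, for each $n\geq4$, the elements $x_i=E_{2i}E_{2n-2i}Z(\vac)$, $2\leq i\leq n-2$, lie in $I$.

The VOA $U$ has a nondegenerate invariant bilinear form \cite{LiForm}, and its conformal vector is nonzero. So there is $t\in U_{[2]}$ with $L[2]t=\vac$, even if the central charge is zero. By (\ref{Vir}),
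\[
E_{2j}Z(t)+b_jE_{2j+2}Z(\vac)\in Z(U),\qquad b_j=j(2j+1)/6.
\]
Multiply by $E_{2i}$, use (\ref{First}), and subtract the same relation with $i$ and $j$ exchanged. With $j=n-1-i$, this gives
\[
b_jx_i\equiv b_ix_{i+1}\pmod I\qquad(2\leq i\leq n-3).
\]
Thus every $x_i$ is a positive multiple of $x_2$ modulo $I$. By (\ref{Weier}), a combination of the $x_i$ with positive coefficients lies in $I$. Hence all $x_i$ lie in $I$.

If $U_1\neq0$, choose $a,b\in U_{[1]}$ with $a[1]b=\vac$. Then $Z(a[1-2j]b)=(2j-1)E_{2j}Z(\vac)$ for $j\geq2$, so $I=Z(U)$. \done

\section{Theorem \ref{Alpha} proof}\label{SecAlpha}

\subsection{Spectral flow and a module decomposition}

For $\lambda\in H$, Li's operator \cite{Li} is
\[
\Delta_\lambda(x)=x^{\lambda(0)}\exp\Big(-\sum_{j\geq1}\frac{\lambda(j)}j(-x)^{-j}\Big).
\]
It satisfies
\begin{equation}\label{LiId}
\Delta_\lambda(x)Y(a,x_0)=Y(\Delta_\lambda(x+x_0)a,x_0)\Delta_\lambda(x).
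\end{equation}
For $\lambda\in L$, the vertex operators $Y(\Delta_\lambda(x)v,x)$ make $M$ into a module $M^\lambda$. This defines an action of $L$ which preserves irreducibility. The modes of $\Omega$, and the $h(n)$ with $n\neq0$, are unchanged. The operators $h(0)$, $L(0)$ and $L(-1)$ become
\begin{equation}\label{Flow}
h(0)+\gby{\lambda,h},\qquad L(0)+\lambda(0)+\tfrac12\gby{\lambda,\lambda},\qquad L(-1)+\lambda(-1).
\end{equation}

\begin{lemma}\label{Lattice}
There is a positive-definite even lattice $\Lambda$ of rank $m$ spanning $H$, with $\Lambda\subseteq L\subseteq\Lambda^*$, such that every module decomposes as
\[
M=\bigoplus_{\beta\in\Lambda^*}M_H(\beta)\otimes\Omega_M(\beta).
\]
Here $M_H(\beta)$ is the Fock module of weight $\beta$. For $\lambda\in\Lambda$ there is an $\Omega$-isomorphism $\Omega_M(\beta)\cong\Omega_M(\beta+\lambda)$ which commutes with $\End_V(M)$.
\end{lemma}

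\paragraph{Proof}
Let $\Lambda$ consist of the $\lambda\in\sum\Z h_i$ with $V^\lambda\cong V$. It has finite index by (F1). For $\lambda\in\Lambda$, let $e^\lambda\in V$ be the image of $\vac$ under an isomorphism $V\cong V^{-\lambda}$. Its vertex operator commutes with $\Omega$, and (\ref{Flow}) gives
\[
e^\lambda\in\Omega_V(\lambda),\qquad L(0)e^\lambda=\tfrac12\gby{\lambda,\lambda}e^\lambda,\qquad L(-1)e^\lambda=\lambda(-1)e^\lambda.
\]
Thus $\gby{\lambda,\lambda}\in2\Z_{\geq0}$. If it is zero, then $e^\lambda\in\C\vac$, and the last equation forces $\lambda=0$. So $\Lambda$ is even and positive-definite. Its elements are weights of $V$, whence $L\subseteq\Lambda^*$.

On $M$, put $E^\pm(x)=\exp\big(\sum_{\pm j>0}\lambda(j)x^{-j}/j\big)$ and
\[
\epsilon(x)=E^-(x)Y(e^\lambda,x)E^+(x)=\sum_{j\in\Z}\epsilon_jx^j.
\]
This map is injective by (F2). It commutes with $\Omega$, with $\End_V(M)$, and with $h(n)$ for $n\neq0$. The formula for $L(-1)e^\lambda$ gives $x\epsilon'(x)=\epsilon(x)\lambda(0)$, that is, $\epsilon_j(\lambda(0)-j)=0$.

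On the generalized $\mu$-eigenspace of $\lambda(0)$, all $\epsilon_j$ with $j\neq\mu$ therefore vanish. Injectivity shows that $\mu\in\Z$ and that $\lambda(0)=\mu$ on this space. So $H$ acts semisimply with weights in $\Lambda^*$, and the Stone--von Neumann theorem gives the decomposition. The operator $\epsilon_{\gby{\lambda,\beta}}$ embeds $\Omega_M(\beta)$ in $\Omega_M(\beta+\lambda)$. The same holds for $-\lambda$, so comparison of graded dimensions shows that it is bijective. \done

The commutant $\Omega$ has central charge $\cc-m$; write $L_\Omega(n)$ for its Virasoro operators. By (F2) and the lemma,
\begin{equation}\label{Cyclic}
(V\cdot y)\cap\Omega_M(\beta)=\Omega\cdot y\qquad(y\in\Omega_M(\beta)).
\end{equation}
So the exact functor $M\mapsto\Omega_M(\beta)$ sends irreducible modules to irreducible modules or to zero. In particular $\Omega$ and $V(0)=M_H\otimes\Omega$ are simple. Both are of CFT-type, with primary weight one space.

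\subsection{The transformation laws}

For $S=J_{M,\phi}$ and $v\in\Omega$, put
\[
S_\beta(v,\tau)=\tr^\phi_{\Omega_M(\beta)}o(v)q^{L_\Omega(0)-(\cc-m)/24}.
\]
Lemma \ref{Lattice} gives the formal identity
\begin{equation}\label{Decomp}
S(v;\tau,z)=\sum_{\beta\in\Lambda^*/\Lambda}\vartheta_\beta(\tau,z)S_\beta(v,\tau).
\end{equation}
By (\ref{Heis}) and (F3), each Taylor coefficient of (\ref{Decomp}) at $z=0$ converges on $\HH$. Given $\tau_0$, we can select Taylor coefficients of the $\vartheta_\beta$ which form a square matrix invertible at $\tau_0$. The entries are Laurent series in $q^{1/r}$ for some $r$. Separate $S_\beta(v,\tau)$ according to powers of $\tau$ and classes of exponents modulo $\frac1r\Z$. By Cramer's rule, each resulting Laurent series is the expansion of a meromorphic function on the unit disc with no pole at $\tau_0$. As $\tau_0$ was arbitrary, $S_\beta$ converges on $\HH$.

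The function $S$ vanishes on $V(\alpha)$ for $\alpha\neq0$. By (\ref{Rec}) and (\ref{Heis}), its values on $V(0)$ are obtained from those on $\Omega$ by differential operators. So $S$ converges on $\HH\times H$ for all states, and it is determined by its values at $z=0$.

Equation (\ref{Heis}) now reads
\begin{equation}\label{Taylor}
\sum_{j\geq0}\frac{(2\pi i)^j}{j!}S(z[-1]^jv;\tau,0)=e^{-2\pi^2\gby{z,z}E_2(\tau)}S(v;\tau,z).
\end{equation}
Apply (F3) on the left and (\ref{E2}) on the right. This proves (\ref{J1}) for $J(v)$, $v\in\Omega_{[k]}$. By (\ref{Flow}), $S^\lambda=J_{M^\lambda,\phi}$ satisfies $(S^\lambda)_{\beta+\lambda}=S_\beta$. Hence $S^\lambda$ depends only on $S$ and $\lambda+\Lambda$, and (\ref{Decomp}) gives (\ref{J2}). Strictness is also clear from (\ref{Decomp}). Thus $J(\Omega_{[k]})\subseteq\cJ^\circ_k$.

Let $\mathcal B$ be the finite-dimensional span of all the $S_\beta$. Comparing (\ref{J1}) with (\ref{Theta}), we find
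\begin{equation}\label{Components}
\sum_\beta\Theta_{\beta\beta'}(\gamma)\,S_\beta|\gamma=(S|\gamma)_{\beta'}.
\end{equation}
So $\SL$ acts on $\mathcal B$. For $v\in\Omega_{[k]}$, the evaluation map $Z(v)\colon B\mapsto B(v,\tau)$ is a form of weight $k$ with values in $W=\mathcal B^*$. By (\ref{Decomp}) we may identify $J(v)$ with $Z(v)$, and $N$ with $\M Z(\Omega)$. By (\ref{Serre}), applied to $\Omega$, this module satisfies the assumptions of Subsection \ref{SubVV}. From now on $\cH$, $W_\nu$, $w$ and $K$ refer to it.

\subsection{The converse}

We must show that a Jacobi form obeys all linear relations among the $S_\beta$, and that it defines an element of $\cH$. Say that $B\in\mathcal B$ \emph{vanishes at $\nu$} if $B(v,\tau)$ has no term $\tau^jq^\nu$, for any $v\in\Omega$ and $j\geq0$. Let $\Omega_M(\beta;\nu)$ be the generalized $\nu$-eigenspace of $L_\Omega(0)-(\cc-m)/24$ in $\Omega_M(\beta)$.

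\begin{lemma}\label{Support}
Suppose $S_\beta$ vanishes at every $\nu$ in a set $\Sigma$. Then $S=J_{M,\phi}$ for some trace datum with $\Omega_M(\beta;\nu)=0$ for all $\nu\in\Sigma$.
\end{lemma}

\paragraph{Proof}
Write $S=J_{G,\phi}$ with $A=\End_V(G)$, and let $X=\Omega_G(\beta;\nu)$ with $\nu\in\Sigma$. This is a direct summand of the $A$-module $G$, so any $f\in\End_A(X)$ extends $A$-linearly to $G$.

Regard a basis of $X$ as a single vector $x\in G^d$. Since $G$ is a generator, $x=\sum g_i(y_i)$ with $V$-homomorphisms $g_i\colon G\to V\cdot x\subseteq G^d$. Their components lie in $A$, so $f(x)=\sum g_i(f(y_i))\in V\cdot x$. By (\ref{Cyclic}) and (F2), $f$ agrees on $X$ with $o(v)$ for some $v\in\Omega$. Therefore $\tr^\phi_Xf=0$.

Take $f=\psi(\cdot)y$, where $\psi\colon X\to A$ is $A$-linear and $y\in X$. We get $\phi(\psi(y))=0$. As $\psi$, $y$ and $\nu\in\Sigma$ vary, the elements $\psi(y)$ span a two-sided ideal $\mathfrak t$. Since $X$ is projective, $\mathfrak tX=X$. The module $M=G/\mathfrak tG$ is projective over $A/\mathfrak t$, and $\phi$ descends to $A/\mathfrak t$. Reducing a dual basis modulo $\mathfrak t$ shows that the pseudo-traces are unchanged. \done

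\begin{lemma}\label{Separate}
Let $\beta_i\in\Lambda^*$ be pairwise incongruent modulo $L$, and let $S^i\in\mathcal C$. If $\sum_iS^i_{\beta_i}$ vanishes at $\nu$, then so does each summand.
\end{lemma}

\paragraph{Proof}
Suppose first that $0\neq\Omega_M(\beta)\cong\Omega_{M'}(\beta+\lambda)$ for irreducible $M,M'$ and some $\lambda\in\Lambda^*$. We claim that $\lambda\in L$. As a $V(0)$-module, $M'(\beta+\lambda)$ is $M(\beta)$ twisted by $\Delta_\lambda$. Take $0\neq b\in V(\alpha)$ and $a\in V(-\alpha)$. By (\ref{LiId}), on this space
\[
Y_{M'}(Y(a,x_0)b,x)=Y_M\big(Y(\Delta_\lambda(x+x_0)a,x_0)\Delta_\lambda(x)b,x\big).
\]
Matrix coefficients of the left side are expansions of rational functions. Those of the right side are $(1+x_0/x)^{-\gby{\lambda,\alpha}}$ times such expansions. For suitable $a$ they are not all zero, because $\vac\in V\cdot b$. Hence $\gby{\lambda,\alpha}\in\Z$, which proves the claim.

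Write $S^i=J_{M^i,\phi_i}$. By the claim, no two of the finite length $\Omega$-modules $\Omega_{M^i}(\beta_i)$ have a common composition factor. Let $x^i$ be the tuple formed by a basis of $\Omega_{M^i}(\beta_i;\nu)$. The $\Omega$-module generated by $(x^1,x^2,\dots)$ is then the direct sum of its projections. Given $v\in\Omega$ and $i$, (F2) provides $v'\in\Omega$ with $o(v')x^i=o(v)x^i$ and $o(v')x^j=0$ for $j\neq i$. Evaluating the sum at $v'$ proves the lemma. \done

Now let $F\in\cJ_k$. By (\ref{J3}) and (\ref{J2}),
\[
F_S=\sum_{\beta\in\Lambda^*/\Lambda}\vartheta_\beta F_{S,\beta}(\tau),\qquad F_{S^\lambda,\beta+\lambda}=F_{S,\beta}\quad(\lambda\in L).
\]
Fix representatives $\beta_i$ of $\Lambda^*/L$. Every $B\in\mathcal B$ can be written as $\sum_iS^i_{\beta_i}$, and we put $\Phi(B)=\sum_iF_{S^i,\beta_i}$.

Suppose that $B$ vanishes at $\nu-j$ for all $j\geq0$. By Lemma \ref{Separate}, so does each $S^i_{\beta_i}$. Lemma \ref{Support} and (\ref{J3}) then show that $\sum_iF_{S^i,\beta_i}$ has no term in $q^\nu$. Taking $B=0$, we see that $\Phi$ is well defined, and $\Phi(S_\beta)=F_{S,\beta}$ for all $\beta$. By (\ref{J1}), the $F_{S,\beta}$ satisfy the same relations (\ref{Components}) as the $S_\beta$. So $\Phi$ is a $W$-valued form of weight $k$.

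By Lemma \ref{Cusp}, any $B$ in the annihilator of $W_\nu$ vanishes at $\nu-j$ for all $j\geq0$. The previous paragraph therefore gives $\Phi_\nu\in W_\nu$. We have obtained an embedding
\begin{equation}\label{Embed}
\cJ_k\subseteq\cH_k
\end{equation}
which extends the identification of $J(v)$ with $Z(v)$.

\begin{lemma}\label{Last}
If $N_k=\cH_k$, then $J(\Omega_{[k]})=\cJ_k^\circ$.
\end{lemma}

\paragraph{Proof}
Let $F\in\cJ_k^\circ$, so that $F\in N_k$ by (\ref{Embed}). If $\Omega_1\neq0$, Lemma \ref{Eisenstein} finishes the proof.

Suppose $\Omega_1=0$ and $\Omega\neq\C\vac$. The same lemma gives $F=J(v)+aE_kJ(\vac)$ with $v\in\Omega_{[k]}$, where the second term occurs only for even $k\geq4$. Consider the ordinary trace on $V$ and $\beta=0$. The corresponding component of $E_kJ(\vac)$ is
\[
E_k\,q^{-(\cc-m)/24}\big(1+O(q^2)\big).
\]
The coefficient of $q$ in $E_k$ is nonzero, while $\Omega_1=0$. So strictness forces $a=0$.

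If $\Omega=\C\vac$, then $F=fJ(\vac)$ with $f\in\M_k$, and strictness forces $f$ to be constant. \done

Theorem \ref{Alpha} follows from Lemma \ref{Last}, (\ref{Embed}) and Proposition \ref{Generation}.

\medskip\noindent\textbf{Remark.}
Suppose $V$ is strongly regular. The top levels of the $X^i$ are inequivalent simple modules for the Zhu algebra of $\Omega$, so their traces are linearly independent. Hence the trace functions of the $X^i$ form a basis of $\mathcal B$, and $\mathcal L=\bigoplus_iq^{\lambda_i-(\cc-m)/24}\C[[q]]$. Formula (\ref{wK}) then becomes (\ref{Explicit}).

\section{Theorem \ref{Beta} proof}\label{SecBeta}

We have $J(V)=J(V(0))$. Since $V(0)_1\supseteq H\neq0$, Lemma \ref{Eisenstein} shows that $\bigoplus_kJ(V_{[k]})$ is a graded $\M$-module. By (\ref{Heis}) it contains $\mathcal D_pJ(\Omega)$, and hence $\mathcal D_pN$.

Conversely, $V(0)$ is spanned by products of modes $h[-j]$, $j\geq1$, applied to elements of $\Omega$. If some $j\geq2$, then (\ref{Rec}) writes the trace function as an $\M$-linear combination of trace functions with fewer Heisenberg factors. If all $j=1$, then (\ref{Heis}) applies. So the map in the theorem is onto.

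For injectivity, suppose $\sum_p\mathcal D_pF^p=0$, where $p$ runs through finitely many monomials in a basis of $H$. The coefficient of $\zeta^\alpha$ gives
\[
\sum_p\tilde p(\alpha,\tau)F^p_{S,\beta}(\tau)=0\qquad(\alpha\in\beta+\Lambda),
\]
where $\tilde p$ is $p$ plus terms of lower degree in $\alpha$. The coset $\beta+\Lambda$ is Zariski dense in $H$, so all $F^p$ vanish.

Finally, for $m\geq1$ the set of pairs $(n,\beta)$ in (\ref{J3}) is stable under $n\mapsto n+1$. Hence $N_k\subseteq\cJ_k\subseteq\cH_k$, and Proposition \ref{Generation} completes the proof.

\section{Theorem \ref{Gamma} proof}\label{SecGamma}

We first prove part 2. Here $\Omega$ is the tensor product of $n$ copies of the $E_8$ lattice VOA. Thus $s=1$, $w=0$, $K=4n$ and $\cH=\eta^{-8n}\M$. Every $\Omega_j$ with $j\geq0$ is nonzero, so every homogeneous element of $\cH$, multiplied by the character of the last factor, is a strict Jacobi form. The $1$-point function of a homogeneous state in one factor is $\eta^{-8}f$, with $f\in\M$ of weight at least $4$. Hence $N\subseteq\eta^{-8n}\m^n$. The form $\eta^{-8n}E_6^{n-1}$ has weight $2n-6$ and is not in $N$. By Section \ref{SecBeta}, it does not come from any state of $V$.

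For part 1, let $\g=\mathfrak{sl}_n$ and let $H$ consist of the traceless diagonal matrices, so that $m=n-1$. By Lemma \ref{Last} and Section \ref{SecBeta}, it suffices to prove that $N=\cH$. We do this by showing that $N$ maps onto $\cH/\m\cH$, a space of dimension $s=\dim\mathcal B$.

\subsection{Reduction modulo $E_4$ and $E_6$}

The VOA $V$ has $s_V=\binom{n+l-1}l$ irreducible modules \cite{FZ}. View the root lattice $Q$ in $H$ by means of the trace form. Then $[L:Q]=n$, and the weights $\beta$ of an irreducible module lie in one coset of $\frac1lQ$. The group $L/\Lambda$ acts freely on the pairs $(M,\beta+\Lambda)$ with $M$ irreducible and $M(\beta)\neq0$. Pairs in one orbit give the same element of $\mathcal B$. Hence
\begin{equation}\label{Rank}
s\leq s_V\,\frac{[\frac1lQ:\Lambda]}{[L:\Lambda]}=\frac{l^{n-1}}n\binom{n+l-1}l.
\end{equation}

Let $R=V/V[-2]V$, with quotient map $v\mapsto\bar v$. This is the quotient of $\Sym\g$ by the $\g$-stable ideal generated by $x_\theta^{l+1}$, where $x_\theta$ is a highest root vector. Feigin, Feigin and Littelmann \cite{FFL} proved that in type $A$ it has the same dimension as the Zhu algebra $A(V)$. The equivariant surjection $R\to\operatorname{gr}A(V)$ is therefore bijective, and $R_\g=R/[\g,R]$ has dimension $s_V$.

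Let $N_V$ be the module $N$ for the pair $(V,0)$. It has rank $s_V$. By (\ref{Rec}) and $Z(a[0]b)=0$, the trace map induces a surjection $R_\g\to N_V/\m N_V$. So this map is bijective, and $N_V$ is free.

The Taylor coefficients in (\ref{Taylor}) define $\M$-linear maps $N\to N_V$. They extend to $\cH$, because $\cH/N$ has finite length and so $\operatorname{Ext}^1_\M(\cH/N,\M)=0$. Reducing modulo $\m$ and rescaling $z$, we obtain a linear map on $\cH/\m\cH$ which sends $J(v)$, $v\in\Omega$, to $\sigma_0(\bar v)$. Here, for $u\in R$,
\[
\sigma_0(u)\colon H\to R_\g,\qquad z\mapsto e^zu+[\g,R].
\]
By Nakayama's lemma, it suffices to show that $\dim\sigma_0(\overline\Omega)\geq s$.

To avoid constructing elements of $\Omega$, we compare growth rates in $V(0)$. A \emph{monomial} will mean a product in $\Sym\g$ of root vectors and elements of $H$ which has $H$-weight zero. It is \emph{connected} if its roots span $H^*$.

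\begin{lemma}\label{Growth}
Let $\kappa$ be the dimension of the span of the $\sigma_0(\mu)$, for $\mu$ a connected monomial. Then $\dim\sigma_0(\overline\Omega)\geq\kappa$.
\end{lemma}

\paragraph{Proof}
For $v\in V(0)$ put $\sigma(v)=\sigma_0(\overline{e^{y[1]}v})$, a polynomial in a further variable $y\in H$. Then $\sigma(v)=\sigma_0(\bar v)$ for $v\in\Omega$. With $\partial_h$ denoting the derivative in $z$ along $h$, we have
\[
\sigma(h[-1]v)=(\partial_h+\gby{y,h})\sigma(v),\qquad\sigma(h[-j]v)=0\quad(j\geq2).
\]
So the image under $\sigma$ of the states of weight at most $d$ has dimension at most $\binom{d+m}m\dim\sigma_0(\overline\Omega)$.

Let $\mu=x_1\cdots x_e$ be a connected monomial, where $x_i$ has weight $\alpha_i$. Consider $v=x_1[-1-j_1]\cdots x_e[-1-j_e]\vac$, with $j_i\geq0$ and $j_i=0$ when $\alpha_i=0$. For a root vector $x_\alpha$,
\[
e^{y[1]}x_\alpha[p]e^{-y[1]}=\sum_{i\geq0}\frac{\alpha(y)^i}{i!}x_\alpha[p+i].
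\]
It follows that $\overline{e^{y[1]}v}$ equals $\prod_i\big(\alpha_i(y)^{j_i}/j_i!\big)\,\mu$ plus terms of degree less than $e$ in $R$. By homogeneity, those terms have higher degree in $y$.

The $\alpha_i$ span $H^*$. So for every homogeneous polynomial $p(y)$ there is a state of weight $e+\deg p$ whose image is $p(y)\sigma_0(\mu)$ plus terms of higher degree in $y$. Choose $\kappa$ connected monomials with independent images, and let $e_0$ bound their degrees. The image of the states of weight at most $d$ then has dimension at least $\kappa\binom{d-e_0+m}m$. Let $d\to\infty$. \done

\subsection{Radial parts}

Let $\Sym\g$ act on $\C[\g]$ by differentiation. For invariant $f$, the functional $u\mapsto(uf)(0)$ vanishes on $[\g,\Sym\g]$ and sends $e^z\mu$ to $(\mu f)(z)$. Let $f_2,\dots,f_n$ be the coefficients of the characteristic polynomial. Each has degree at most one in any off-diagonal entry. So if $f$ has degree at most $l$ in $f_2,\dots,f_n$, then $x_\theta^{l+1}f=0$ and the functional factors through $R_\g$. For these $f$, the restriction $(\mu f)|_H$ is determined by $\sigma_0(\mu)$.

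Let $r(\mu)$ be Harish-Chandra's radial part. This is the unique differential operator on the regular part of $H$ with $(\mu f)|_H=r(\mu)(f|_H)$ for all invariant $f$. Applying the above functional to $[x_\alpha,e^zu]$ gives the recursion
\begin{equation}\label{Radial}
\alpha(z)\,r(x_\alpha u)=r([x_\alpha,u]).
\end{equation}
By induction on the degree, the coefficients of $r(\mu)$ are linear combinations of fractions $1/(\alpha_1\cdots\alpha_p)$, where the $\alpha_i$ are roots spanning the same space as the roots of $\mu$.

Let $\mathcal R$ be the span of the $r(\mu)$ with $\mu$ connected, and let $\mathcal R^{\leq l}$ be its subspace of operators of order at most $l$. The $f_j$ are local coordinates at regular points. So an operator of order at most $l$ is determined by its action on polynomials of degree at most $l$ in the $f_j$. Hence
\begin{equation}\label{Kappa}
\kappa\geq\dim\mathcal R^{\leq l}.
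\end{equation}

Let $z_1,\dots,z_n$ be the diagonal entries, and let $p_i$ be the symbol of $\partial/\partial z_i$. For nonempty $I\subseteq\{1,\dots,n\}$, define the divided difference
\[
p_I=\sum_{i\in I}p_i\prod_{j\in I\setminus\{i\}}(z_i-z_j)^{-1}.
\]
Let $\mathcal Q$ be the span of the products $p_{I_1}\cdots p_{I_l}$ for which $I_1,\dots,I_l$ form a connected hypergraph on $\{1,\dots,n\}$.

\begin{lemma}\label{Symbols}
We have $\dim\mathcal R^{\leq l}\geq\dim\mathcal Q$.
\end{lemma}

\paragraph{Proof}
By \cite[Theorem 1]{BV}, the ring obtained from $\C[H]$ by inverting the roots is a direct sum $\mathcal G\oplus\mathcal G'$. Here $\mathcal G$ is the $\C$-span of the fractions $1/(\alpha_1\cdots\alpha_p)$ whose roots span $H^*$, and $\mathcal G'$ is the $\C[H]$-span of the remaining fractions. Let $\pi$ be the projection onto $\mathcal G$, applied to the coefficients of differential operators. Let $\mathcal E$ be the $\C[H]$-span of all the $r(\mu)$.

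First, $\pi(\mathcal E)=\mathcal R$. Indeed, the sum of $\mathcal R$ and the operators with coefficients in $\mathcal G'$ contains every $r(\mu)$. It is stable under multiplication by linear forms, by (\ref{Radial}), since the roots of a connected monomial span $H^*$. So it contains $\mathcal E$.

Second, $\mathcal E$ contains every monomial in $\partial/\partial f_2,\dots,\partial/\partial f_n$. To see this, let $e_{ij}$ be the matrix units and put
\[
X=\operatorname{diag}(z)+\sum_{i<n}e_{i,i+1}+\sum_{j\geq2}c_je_{j1}.
\]
Then
\[
\det(t-X)=\prod_i(t-z_i)-\sum_{j\geq2}c_j\prod_{i>j}(t-z_i).
\]
Hence $f_i(X)=f_i(z)+\sum_jC_{ij}(z)c_j$, where $C$ is triangular and invertible over $\C[H]$. For invariant $f$, the coefficient of $\prod c_j^{a_j}$ in $f(X)$ is a fixed multiple of $(\mu f)(z)$. Here $\mu$ is the unique monomial of weight zero of the form $\prod e_{j1}^{a_j}\prod e_{i,i+1}^{b_i}$. Comparing this with the Taylor expansion of $f$ in $f_2,\dots,f_n$, and inverting $C$, proves the assertion.

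For $|I|\geq2$, the vector field $p_I$ is tangent to $H$ and sends symmetric polynomials to polynomials. The same is true of $p_i-p_n$. These fields are therefore $\C[H]$-linear combinations of the $\partial/\partial f_j$. So a product of $d$ of them is the symbol of an operator of order $d$ in $\mathcal E$. If the sets $I$ in the product form a connected hypergraph, its coefficients lie in $\mathcal G$. Applying $\pi$, we see that the product belongs to the space $\operatorname{gr}_d\mathcal R$ of symbols of order $d$.

Writing each singleton factor as $p_i=(p_i-p_n)+p_n$, we conclude that $\mathcal Q\subseteq\sum_{d\leq l}p_n^{l-d}\operatorname{gr}_d\mathcal R$. \done

\subsection{The complete bipartite graph}

Let $\Gamma$ be a connected graph with a root vertex. Attach a variable to each vertex, with the variable of the root set to zero. Attach to each edge the difference of the variables at its ends. Let $\mathcal S_\Gamma$ be spanned by the products of these differences over the sets of edges whose removal leaves $\Gamma$ connected.

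We use the following results from Postnikov and Shapiro \cite{PS}. Under differentiation, $\mathcal S_\Gamma$ is dual to the quotient of the polynomial ring by the power ideal of $\Gamma$. The monomials whose exponents are $\Gamma$-parking functions form a basis of this quotient. The parking functions are a set of representatives for the sandpile group of $\Gamma$, that is, the cokernel of the reduced Laplacian. Consequently, for any group of automorphisms of $\Gamma$ fixing the root, $\mathcal S_\Gamma$ is isomorphic to the permutation representation on the sandpile group.

\begin{lemma}\label{Count}
We have $\dim\mathcal Q\geq\frac{l^{n-1}}n\binom{n+l-1}l$.
\end{lemma}

\paragraph{Proof}
Let $\Gamma$ be the complete bipartite graph on $z_1,\dots,z_n$ and $t_1,\dots,t_l$, rooted at $z_n$. The symmetric group $\mathfrak S_l$ permutes the $t_a$. Substituting $p_i=\sum_ac_a/(t_a-z_i)$ gives
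\[
p_I=\sum_{a=1}^lc_a\prod_{i\in I}(t_a-z_i)^{-1}.
\]
In $p_{I_1}\cdots p_{I_l}$, take the coefficient of $c_1\cdots c_l$ and multiply it by $\prod_{i,a}(t_a-z_i)$. The result is the $\mathfrak S_l$-symmetrization of $\prod_a\prod_{i\notin I_a}(t_a-z_i)$. The families $(I_a)$ allowed in $\mathcal Q$ are exactly the connected spanning subgraphs of $\Gamma$. So $\mathcal Q$ maps onto the $\mathfrak S_l$-invariants of $\mathcal S_\Gamma$. It remains to bound from below the number of $\mathfrak S_l$-orbits on the sandpile group.

That group is the quotient of $\Z^{n-1}\oplus\Z^l$ by the vectors
\[
\big((lx_i-\xi')_{i<n},\,(ny_a-\xi)_{a\leq l}\big),\qquad\xi=\sum_ix_i,\quad\xi'=\sum_ay_a,
\]
where $x_i,y_a\in\Z$. Consider the box of pairs $(b,b')$ with $0\leq b_i<l$ and $0\leq b'_a<n$. It has $l^{n-1}\binom{n+l-1}l$ orbits. Adding the displayed vector to a given $(b,b')$ lands in the box precisely when
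\[
y_a=\Big\lceil\frac{\xi-b'_a}n\Big\rceil,\qquad x_i=\Big\lceil\frac{\xi'-b_i}l\Big\rceil.
\]
So $\xi$ determines the $y_a$, then $\xi'$, and then the $x_i$. Write $F(\xi)$ for the resulting value of $\sum x_i$. Increasing $\xi$ by $n$ increases $\xi'$ by $l$ and $F(\xi)$ by $n-1$. The equation $F(\xi)=\xi$ therefore has at most one solution in each class modulo $n$.

Thus the equivariant map from the box to the sandpile group has fibres of size at most $n$. Each orbit in the group lies under at most $n$ orbits in the box, and the bound follows. \done

Lemmas \ref{Growth}--\ref{Count}, together with (\ref{Kappa}) and (\ref{Rank}), give $\dim\sigma_0(\overline\Omega)\geq s$. Hence $N=\cH$, and Theorem \ref{Gamma} is proved.

\begin{thebibliography}{99}
\bibitem{ABD} T.~Abe, G.~Buhl and C.~Dong, \emph{Rationality, regularity, and $C_2$-cofiniteness}. Trans. Amer. Math. Soc., \textbf{356} (2004).
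\bibitem{AE} T.~Arakawa and J.~van Ekeren, \emph{Modularity of relatively rational vertex algebras and fusion rules of principal affine $W$-algebras}. {\tt arXiv:1612.09100}.
\bibitem{AEL} T.~Arakawa, J.~van Ekeren and Hao Li, \emph{Modular invariance of characters of quasi-lisse vertex algebras}. {\tt arXiv:2605.29921}.
\bibitem{AN} Y.~Arike and K.~Nagatomo, \emph{Some remarks on pseudo-trace functions for orbifold models associated with symplectic fermions}. Internat. J. Math., \textbf{24} (2013).
\bibitem{BKT} K.~Bringmann, M.~Krauel and M.~Tuite, \emph{Zhu reduction for Jacobi $n$-point functions and applications}. {\tt arXiv:1706.07596}.
\bibitem{BV} M.~Brion and M.~Vergne, \emph{Arrangement of hyperplanes I: Rational functions and Jeffrey--Kirwan residue}. Ann. Sci. \'Ecole Norm. Sup., \textbf{32} (1999).
\bibitem{DM} C.~Dong and G.~Mason, \emph{Monstrous Moonshine of higher weight}. Acta Math., \textbf{185} (2000).
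\bibitem{DM2} C.~Dong and G.~Mason, \emph{Rational vertex operator algebras and the effective central charge}. Int. Math. Res. Not., 2989--3008 (2004).
\bibitem{DMN} C.~Dong, G.~Mason and K.~Nagatomo, \emph{Quasi-modular forms and trace functions associated to free boson and lattice vertex operator algebras}. Int. Math. Res. Not., 409--427 (2001).
\bibitem{FFL} B.~Feigin, E.~Feigin and P.~Littelmann, \emph{Zhu's algebras, $C_2$-algebras and abelian radicals}. J. Algebra, \textbf{329} (2011).
\bibitem{FZ} I.~Frenkel and Y.~Zhu, \emph{Vertex operator algebras associated to representations of affine and Virasoro algebras}. Duke Math. J., \textbf{66} (1992).
\bibitem{GZ} B.~Gui and H.~Zhang, \emph{How are pseudo-$q$-traces related to (co)ends?} {\tt arXiv:2508.04532}.
\bibitem{Huang} Y.-Z.~Huang, \emph{Cofiniteness conditions, projective covers and the logarithmic tensor product theory}. J. Pure Appl. Algebra, \textbf{213} (2009).
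\bibitem{Hurley} K.~Hurley, \emph{The space of graded traces for holomorphic VOAs of small central charge}. {\tt arXiv:math/0606282}.
\bibitem{Krauel} M.~Krauel, \emph{One-point theta functions for vertex operator algebras}. {\tt arXiv:1612.02117}.
\bibitem{KMarks} M.~Krauel and C.~Marks, \emph{Intertwining operators and vector-valued modular forms for minimal models}. {\tt arXiv:1612.02134}.
\bibitem{KM} M.~Krauel and G.~Mason, \emph{Jacobi trace functions in the theory of vertex operator algebras}. {\tt arXiv:1309.5720}.
\bibitem{LL} J.~Lepowsky and H.~Li, \emph{Introduction to vertex operator algebras and their representations}. Progress in Mathematics, \textbf{227}, Birkh\"auser (2004).
\bibitem{LiForm} H.~Li, \emph{Symmetric invariant bilinear forms on vertex operator algebras}. J. Pure Appl. Algebra, \textbf{96} (1994).
\bibitem{Li} H.~Li, \emph{The physics superselection principle in vertex operator algebra theory}. J. Algebra, \textbf{196} (1997).
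\bibitem{MM} C.~Marks and G.~Mason, \emph{Structure of the module of vector-valued modular forms}. {\tt arXiv:0901.4367}.
\bibitem{Mason} G.~Mason, \emph{Lattice subalgebras of strongly regular vertex operator algebras}. {\tt arXiv:1110.0544}.
\bibitem{Miy} M.~Miyamoto, \emph{Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness}. Duke Math. J., \textbf{122} (2004).
\bibitem{PS} A.~Postnikov and B.~Shapiro, \emph{Trees, parking functions, syzygies, and deformations of monomial ideals}. Trans. Amer. Math. Soc., \textbf{356} (2004).
\bibitem{SYZ} P.~Shan, W.~Yan and Y.~Zhu, \emph{Elliptic coinvariants of quasi-lisse vertex operator algebras}. {\tt arXiv:2611.36266}.
\bibitem{Zhu} Y.~Zhu, \emph{Modular invariance of characters of vertex operator algebras}. J. Amer. Math. Soc., \textbf{9} (1996).
\end{thebibliography}
\end{document}
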